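\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Inner ideals and Kac--Moody buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

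\begin{abstract}
The inner ideals of an irreducible integrable highest weight module of a symmetrizable Kac--Moody algebra are shown to correspond to the shadows of the residues of its building. This holds in characteristic zero and, for restricted weights, outside an explicit finite set of prime characteristics. It extends results of Faulkner, of Peterson and Kac, and of Cohen, and it addresses Cohen's question on buildings of affine type.
\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

Let $A=(a_{ij})_{i,j\in S}$ be a symmetrizable generalized Cartan matrix, with $S$ finite, and let $k$ be a field. Throughout, the characteristic $p$ of $k$ is either $0$ or an odd prime exceeding $|a_{ij}|$ for all $i\ne j$. We can then fix positive integers $d_i$, nonzero in $k$, such that $(\alpha_i,\alpha_j)=d_ia_{ij}$ defines a symmetric form on the root lattice $Q$. Let $\lambda$ be a dominant integral weight with \emph{labels} $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$. If $p>0$, we require $\lambda_i<p$ for all $i$.

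These data determine a Lie algebra $\fg$ over $k$ with a non-degenerate invariant form, an irreducible $\fg$-module $V$ with highest weight vector $v_\lambda$, and a Kac--Moody group $G$ acting on both. The constructions are recalled in Section~\ref{S-geom}. Let $V^\vee$ be the direct sum of the duals of the weight spaces of $V$. For $v\in V$ and $\varphi\in V^\vee$, define $R(v,\varphi)\in\fg$ by
\[(R(v,\varphi),x)=\varphi(xv)\qquad\text{for all }x\in\fg .\]
Following Faulkner \cite{Faulkner}, we call a subspace $I$ of $V$ an \emph{inner ideal} if
\[R(I,V^\vee)\,I\subseteq I .\]
If $A$ is indecomposable of finite type and $\lambda$ is the highest root, then $V$ is a simple Lie algebra $L$, and this is the familiar condition $[I,[I,L]]\subseteq I$.

The \emph{residues} of the building of $G$ are the cosets $gP_J$ of the standard parabolic subgroups $P_J$, for $J\subseteq S$. The $G$-translates of $k v_\lambda$ are called \emph{points}, and the \emph{shadow} of $gP_J$ is the set of points $gP_J\cdot kv_\lambda$. We write $V_J$ for the sum of the weight spaces of $V$ with weights in $\lambda-\sum_{j\in J}\Z\alpha_j$. It is easy to see that $gV_J$ is an inner ideal whose points form the shadow of $gP_J$. The problem is to decide whether there are other inner ideals. If there are none, the geometry can be read off from $V$ without reference to the group.

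Faulkner \cite{Faulkner} solved this problem for finite type in characteristic zero. Cohen \cite{Cohen} solved it for the simple Lie algebras $L$ of algebraic groups in every characteristic other than $2$, with one exception, namely $\mathsf A_2$ in characteristic $3$. His proof goes type by type and uses the classification of nilpotent orbits and characterizations of parapolar spaces. For arbitrary symmetrizable $A$ and $p=0$, the one-dimensional case amounts to the theorem of Peterson and Kac \cite{PK} that the points are defined by Kostant's quadrics (see \cite{Lichtenstein} for finite type). Cohen \cite[\S1]{Cohen} reports that Dillon stated an extension of Faulkner's work to affine type, and he asks whether such a correspondence can be established in all characteristics other than $2$. We know Dillon's papers only through this account, and claim no priority for affine type in characteristic zero.

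We treat all symmetrizable types at once, with no restriction on the dimension of the inner ideals. The role of the characteristic is governed by the following notion.

\begin{definition}\rm
Two distinct nodes $i,j\in S$ form a \emph{null pair} if the positive integer
\[\tfrac12(\alpha_i-\alpha_j,\alpha_i-\alpha_j)=d_i+d_j+d_i|a_{ij}|\]
is zero in $k$.
\end{definition}

There are no null pairs if $p=0$, nor for all but finitely many primes $p$. When they do occur, we will need the following hypothesis.
\begin{itemize}
\item[(H)] Each null pair $\{i,j\}$ satisfies $a_{ij}a_{ji}\le3$, and no third node of the Dynkin diagram is adjacent to both $i$ and $j$.
\end{itemize}

\begin{theorem}[Main Theorem]\label{Main}
Assume {\rm(H)}. Then the following are equivalent.
\begin{enumerate}[\rm(i)]
\item No null pair $\{i,j\}$ has $\lambda_i=\lambda_j\ne0$.
\item The nonzero inner ideals of $V$ are exactly the subspaces $gV_J$ with $g\in G$ and $J\subseteq S$.
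\end{enumerate}
If {\rm(ii)} holds, then the map sending a nonzero inner ideal to its set of points is an isomorphism of partially ordered sets onto the set of shadows of residues. Such an inner ideal is spanned by its points if it is finite-dimensional or if $k$ is infinite.

Whether or not {\rm(H)} is assumed, {\rm(ii)} holds for every $\lambda$ if and only if there is no null pair.
\end{theorem}

If no label of $\lambda$ is zero, the points are the chambers, and the nonzero inner ideals form the poset of all residues of the building. As far as we know, the theorem is new for indefinite type in characteristic zero, beyond dimension one. For $p>0$ it appears to be new even for finite type, outside the adjoint module, and it extends the Peterson--Kac theorem to these characteristics.

For the types in Cohen's question we obtain the following. In these types every proper inner ideal of the form $gV_J$ is finite-dimensional, and so is the span of a shadow.

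\begin{corollary}\label{Affine}
Let $A$ be indecomposable of finite or affine type. If $p=0$ or $p\ge11$, then statement {\rm(ii)} of Theorem~\ref{Main} holds for all $\lambda$. If $\lambda$ has only one nonzero label, then it also holds
\begin{itemize}
\item for $p=7$;
\item for $p=5$, provided $A$ is not of type $\mathsf A_4^{(2)}$;
\item for $p=3$, provided $A$ is symmetric and not of type $\mathsf A_2^{(1)}$.
\end{itemize}
For $p=3$ it fails in types $\mathsf B_n$ and $\mathsf B_n^{(1)}$ $(n\ge3)$ when $\lambda$ is the fundamental weight of the short node.
\end{corollary}

When $\lambda$ is the highest root, Theorem~\ref{Main} gives a proof of the split case of Cohen's theorem that needs no classification, for $p\ne2,3$ in all types and for $p=3$ in the simply laced types. Condition (i) then fails precisely in his exceptional case. The non-split case follows by Galois descent as in \cite[\S5]{Cohen}.

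The proof rests on a property of the stabilizer of an inner ideal in $\fg$. Call a subalgebra $\fq$ of $\fg$ \emph{coisotropic} if $\fq=\fm^\perp$ for a subspace $\fm\subseteq\fq$ on which the height of the root grading is bounded below. For finite type this just means $\fq^\perp\subseteq\fq$. Write $\fh$ for the Cartan subalgebra, $\fn$ for the positive part of $\fg$, and $\fp_J$ for the standard parabolic subalgebras. The next result locates the building inside $\fg$ itself.

\begin{theorem}\label{Coiso}
There is no null pair if and only if every coisotropic subalgebra is $G$-conjugate to a subalgebra $\fq$ with $\fn\subseteq\fq$ and $\fq+\fh=\fp_J$ for some $J\subseteq S$.
\end{theorem}

For finite type and $p=0$, statements of this kind are classical \cite[Ch.~VIII, \S10]{Bourbaki}. Related analogues of Morozov's theorem in good characteristic are in \cite{PS,Jeannin}, and bounded subalgebras of complex loop algebras are studied in \cite{AB}. Our argument improves the position of $\fq$ one simple root at a time. Both the use of rank one subgroups and the use of the edges of the support of a vector go back to \cite{PK}. The subspaces $V_J$ in finite type are discussed in \cite{CG}.

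Some cases remain open. We do not treat $p=2$ or the primes $p\le|a_{ij}|$. When (H) fails, we do not determine the weights for which (ii) holds. In finite and affine type (H) can fail only for $p=3$, and for $\mathsf A_4^{(2)}$ when $p=5$. In particular, we do not recover Cohen's theorem for $p=3$ in types $\mathsf B_n$, $\mathsf C_n$ $(n\ge3)$, $\mathsf F_4$ and $\mathsf G_2$.

Section~\ref{S-geom} sets up the algebras and the building, and Section~\ref{S-shadows} constructs the inner ideals that belong to shadows. Coisotropic subalgebras are studied in Section~\ref{S-coiso} and applied to inner ideals in Section~\ref{S-inner}. Section~\ref{S-conclusion} constructs the exceptional inner ideals and completes the proofs.

\section{Kac--Moody algebras and geometry}\label{S-geom}

We use \cite{Kac} for Kac--Moody algebras and \cite{Tits,Marquis} for the groups and their buildings. Let $W$ be the Weyl group, and put $Q_J=\sum_{j\in J}\Z\alpha_j$. We regard $\lambda+Q$ as a formal coset of $Q$ on which $W$ acts as usual.

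Let $\cO=\Q$ if $p=0$ and $\cO=\Z_{(p)}$ otherwise. Choose a free $\cO$-module $\fh_\cO$ of finite rank with a unimodular symmetric form, together with elements $t_i$ $(i\in S)$ that are part of a basis and satisfy $(t_i,t_j)=d_ia_{ij}$. For instance, one may adjoin to the $t_i$ a totally isotropic dual family. Choose $t_\lambda\in\fh_\cO$ with $(t_\lambda,t_i)=d_i\lambda_i$, and define $t_\mu$ additively for $\mu$ in $Q$ or $\lambda+Q$, with $t_{\alpha_i}=t_i$.

Consider the Kac--Moody algebra over $\Q$ with Cartan subalgebra $\fh_\cO\otimes\Q$, simple roots $(t_i,\cdot)$, simple coroots $t_i/d_i$ and Chevalley generators $e_i,f_i$. Consider also its irreducible module of highest weight $(t_\lambda,\cdot)$. Let $\fg_\cO$ be the $\cO$-subalgebra generated by $\fh_\cO$ and the $e_i,f_i$, and let $V_\cO=\cU(\fg_\cO)v_\lambda$, where $\cU$ denotes the enveloping algebra. The invariant form on $\fg_\cO$ and the contravariant form on $V_\cO$ take values in $\cO$.

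If $p>0$, our assumptions imply that the $p$-th powers of $e_i$ and $f_i$ annihilate $v_\lambda$ and the generators of $\fg_\cO$. By the Leibniz rule, both lattices are therefore stable under all divided powers of $e_i$ and $f_i$. So the minimal simply connected Kac--Moody group $G$ over $k$ acts on $\fg_\cO\otimes k$ and $V_\cO\otimes k$ by the usual exponential formulas.

We define $\fg$ and $V$ to be the quotients of these two spaces by the radicals of their forms. Both radicals are graded and $G$-stable, and both vanish if $p=0$. The first is an ideal with no component of degree $0$. It acts as zero on $V$, because $V$ has no proper nonzero graded submodule. We record the resulting properties.

\begin{itemize}
\item[(P1)] The algebra $\fg=\fn^-\oplus\fh\oplus\fn$ is graded by $Q$, with $\fh$ in degree $0$. The other components $\fg_\alpha$ are finite-dimensional, vanish unless $\alpha$ is a root, and have dimension one if $\alpha$ is a real root. The $e_i$ generate $\fn$ and the $f_i$ generate $\fn^-$. We have $[e_i,f_j]=\delta_{ij}t_i/d_i$ and $(e_i,f_i)=1/d_i$. The form pairs $\fg_\alpha$ perfectly with $\fg_{-\alpha}$, and $t\in\fh$ acts in degree $\mu$ as $(t_\mu,t)$, both on $\fg$ and on $V$.
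\item[(P2)] The module $V=\cU(\fn^-)v_\lambda$ is graded by $\lambda+Q$. The vectors annihilated by $\fn$ are the multiples of $v_\lambda$, and $f_i^mv_\lambda\ne0$ if and only if $m\le\lambda_i$.
\item[(P3)] The group $G$ acts compatibly on $\fg$ and $V$ and preserves the form on $\fg$. It is generated by images $G_i$ of $\mathrm{SL}_2(k)$, where $G_i$ acts in the standard way on $\fs_i=\langle e_i,t_i,f_i\rangle\cong\mathfrak{sl}_2(k)$. The group $G_J=\langle G_j\mid j\in J\rangle$ changes degrees only by elements of $Q_J$. A representative of $w\in W$ maps degree $\mu$ to degree $w\mu$.
\end{itemize}

The word \emph{weight} always refers to these gradings, not to eigenvalues of $\fh$. We write $\fg_n$ for the part of $\fg$ of height $n$. The \emph{depth} of a weight $\mu$ of $V$ is $\hgt(\lambda-\mu)$.

A \emph{standard module} is a $\fg$-module, graded by a coset of $Q$, which is a finite direct sum of modules satisfying (P2) and (P3) with distinct highest weights. The definitions of $R$ and of inner ideals make sense for every standard module $M$. If $(x_a)$ and $(x^a)$ are dual homogeneous bases of $\fg$, then $\Omega(v\otimes v')=\sum_ax_av\otimes x^av'$ is a finite sum, and
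\[(\varphi\otimes1)\,\Omega(v\otimes v')=R(v,\varphi)v' .\]
Since $\Omega$ commutes with the exchange of the two factors, a subspace $I$ is an inner ideal if and only if
\begin{equation}\label{eq-Casimir}
\Omega(I\otimes I)\subseteq I\otimes I .
\end{equation}
Another choice of $\fh_\cO$ or $t_\lambda$ changes $\Omega$ on $V\otimes V$ by a scalar, and so leaves the inner ideals unchanged.

For $J\subseteq S$, the \emph{$J$-level} of $\sum c_i\alpha_i$ is $\sum_{i\notin J}c_i$. Let $\fl_J$ and $\fn_J$ be the parts of $\fg$ of level zero and of positive level, so that $\fp_J=\fl_J\oplus\fn_J$. Properties (P1) and (P3) hold for $\fl_J$ and $G_J$ with the submatrix of $A$ indexed by $J$. Hence everything we prove about standard modules applies to $\fl_J$ as well, its modules still being graded by a coset of $Q$.

\begin{lemma}\label{lm-levels}
Let $J\subseteq S$.
\begin{enumerate}[\rm(i)]
\item The Lie algebra $\fn_J$ is generated by its part of level $1$, and this part is $\sum_{l\notin J}\cU(\fn\cap\fl_J)e_l$.
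\item The vectors of $\fg/\fp_J$ annihilated by $\fn$ are the linear combinations of the $f_l$ with $l\notin J$.
\item The space $V_J=\cU(\fn^-\cap\fl_J)v_\lambda$ consists of all vectors annihilated by $\fn_J$.
\item The part of $\fg$ of level $-1$ is a standard $\fl_J$-module. Its highest weight vectors are the $f_l$ with $l\notin J$, and $f_l$ has labels $-a_{jl}$ $(j\in J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the $e_i$ generate $\fn$. It gives $\fn_J=[\fn,\fn_J]\oplus\sum_{l\notin J}ke_l$, and (ii) is the dual statement. The vectors annihilated by $\fn_J$ form a graded $\fn$-stable subspace. Each of its nonzero levels contains a nonzero vector annihilated by $\fn$, so (iii) follows from (P2).

For (iv), the summands are the spaces $\cU(\fn^-\cap\fl_J)f_l$. A vector of such a summand that is annihilated by all $e_j$ with $j\in J$ is orthogonal to $[\fn,\fn_J]$, and so is a multiple of $f_l$. The statement on powers of $f_j$ in (P2) is the usual $\mathfrak{sl}_2$ computation, valid because $-a_{jl}<p$ when $p>0$.
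\end{proof}

For $J=\{i\}$ each level of $\fg$, and of a standard module $M$, is finite-dimensional and $G_i$-stable. It follows that $G$ acts on $M^\vee$, and that $G$ preserves the class of subspaces of $\fg$ on which the height is bounded below. The map $R$ is $G$-equivariant, so $G$ permutes the inner ideals and the coisotropic subalgebras.

Finally, $G$ has a BN-pair with Weyl group $W$ and Borel subgroup $B=TU$. The torus $T$ preserves the gradings. An element of $U$ sends a vector of weight $\mu$ to itself plus terms whose weights exceed $\mu$ by sums of positive roots. We have $P_J=\langle B,G_J\rangle$ and the Bruhat decomposition $G=\bigsqcup_wUwB$. The stabilizer of $kv_\lambda$ is $P_{J_0}$, where $J_0=\{i\mid\lambda_i=0\}$. Thus the points are the residues of type $J_0$, and the shadow of a residue consists of the points that meet it, as in \cite{Cohen}.

\section{Shadows give inner ideals}\label{S-shadows}

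This section does not involve null pairs.

\begin{proposition}\label{pr-shadows}
Let $g\in G$ and $J\subseteq S$.
\begin{enumerate}[\rm(i)]
\item The subspace $gV_J$ is an inner ideal, and its points form the shadow of $gP_J$.
\item We have $gV_J\subseteq g'V_{J'}$ if and only if the shadow of $gP_J$ is contained in that of $g'P_{J'}$.
\item If $V_J$ is finite-dimensional or $k$ is infinite, then $gV_J$ is spanned by its points.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $g=1$. As $\fn_J$ annihilates $V_J$, we have $R(V_J,V^\vee)\subseteq\fn_J^\perp=\fp_J$. This subalgebra stabilizes $V_J$, so $V_J$ is an inner ideal. The group $P_J$ stabilizes $V_J$ too, so the shadow lies in $V_J$.

Conversely, let $uwv_\lambda$ span a point of $V_J$, with $u\in U$. Its deepest component has weight $\mu=w\lambda$, so $\mu\in\lambda+Q_J$. If $\mu\ne\lambda$, then $\langle\mu,\alpha_i^\vee\rangle<0$ for some $i$. Since $s_i\mu$ is again a weight, $i$ lies in $J$. By induction on the depth, $\mu$ is in the orbit of $\lambda$ under $\langle s_j\mid j\in J\rangle$. Hence the point lies in $P_J\cdot kv_\lambda$, which proves (i).

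Next we claim that a form in $V^\vee$ vanishing on the shadow vanishes on $V_J$. The restrictions of such forms to $V_J$ make up a $G_J$-stable space. Suppose this space is nonzero, and choose a nonzero $\varphi$ in it whose deepest component $\bar\varphi$ has least depth. For $j\in J$, the form $\varphi\circ\exp(f_j)-\varphi$ is in the same space and is supported in smaller depth, so it is zero. Therefore $\bar\varphi\circ f_j=0$ for all $j\in J$. This forces $\bar\varphi$ to have depth $0$, contradicting $\varphi(v_\lambda)=0$.

Since $g'V_{J'}$ is an intersection of kernels of members of $V^\vee$, the claim gives (ii). It also gives (iii) when $V_J$ is finite-dimensional. If $k$ is infinite, the span of the shadow is stable under $\exp(cf_j)$ for all $c\in k$ and $j\in J$. It is then stable under these $f_j$, and so equals $V_J$.
\end{proof}

\section{Coisotropic subalgebras are nearly parabolic}\label{S-coiso}

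Let $\fq=\fm^\perp$ be a coisotropic subalgebra, with $\fm$ as in the definition. It contains $\fg_n$ for all large $n$, so
\[\delta(\fq)=\dim\fn/(\fq\cap\fn)\]
is finite. Let $E(\fq)\subseteq\fg_1=\bigoplus_ike_i$ be the space of components of height $1$ of the elements of $\fq\cap\fn$. A subalgebra of a nilpotent Lie algebra that maps onto the abelianization is the whole algebra. Applied to $\fn$ modulo the part of large height, this gives
\begin{equation}\label{eq-generate}
E(\fq)=\fg_1\ \Longrightarrow\ \fn\subseteq\fq .
\end{equation}

\begin{lemma}\label{lm-reduction}
Suppose $|J|\le1$. Let $\fq_J$ and $\fm_J$ be the images of $\fq\cap\fp_J$ and $\fm\cap\fp_J$ in $\fl_J=\fp_J/\fn_J$. Then $\fq_J$ is a subalgebra of $\fl_J$ whose orthogonal complement in $\fl_J$ is $\fm_J$. In particular, it contains its orthogonal complement.
\end{lemma}

\begin{proof}
Clearly $\fq_J$ is a subalgebra orthogonal to $\fm_J$. Let $x\in\fl_J$ be orthogonal to $\fm_J$. The form $(x,\cdot)$ on $\fm$ vanishes on $\fm\cap\fp_J$. It therefore factors through the image of $\fm$ in $\fg/\fp_J$, which is finite-dimensional because the height is bounded below on $\fm$. Since $\fn_J$ pairs non-degenerately with $\fg/\fp_J$, there is $x'\in\fn_J$ with $(x-x',\fm)=0$. Thus $x\in\fq_J$. As $\fl_J$ is finite-dimensional, the lemma follows.
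\end{proof}

\begin{lemma}\label{lm-gate}
Suppose that one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\delta(\fq)\le\delta(g\fq)$ for all $g\in G$.
\item $\delta(\fq)\le\delta(w\fq)$ for all $w\in W$, and $\fq$ is graded by $Q/\Z\gamma$, where $\gamma\in Q$ is zero or primitive and $\Z\gamma$ contains no root.
\end{enumerate}
Then for each $i\in S$, the space $E(\fq)$ contains a vector in which $e_i$ has nonzero coefficient.
\end{lemma}

\begin{proof}
Put $J=\{i\}$. We first show that $\fq_J$ contains a nonzero nilpotent element of $\fs_i$. The algebra $\fl_J$ is the orthogonal direct sum of $\fs_i$ and its centre. Let $\fa$ be the projection of $\fq_J$ on $\fs_i$. An element of $\fs_i$ orthogonal to $\fa$ is orthogonal to $\fq_J$, and so lies in $\fq_J$ by Lemma~\ref{lm-reduction}. Taking orthogonal complements in $\fs_i$, we thus have $\fa^\perp\subseteq\fq_J\cap\fs_i\subseteq\fa$.

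If $\fa=\fs_i$, then $\fq_J\supseteq[\fq_J,\fq_J]=\fs_i$. Otherwise $\fa^\perp$ is an isotropic line of $\mathfrak{sl}_2(k)$, and such a line is spanned by a nilpotent element. This proves the assertion.

Since $\fn=ke_i\oplus\fn_J$, we have
\[\delta(\fq)=\dim\fn_J/(\fq\cap\fn_J)+\varepsilon,\]
where $\varepsilon=0$ if $e_i\in\fq_J$ and $\varepsilon=1$ otherwise. The first term does not change when $\fq$ is replaced by a $G_i$-conjugate.

In case (a), some element of $G_i$ moves our nilpotent element into $ke_i$, so minimality gives $e_i\in\fq_J$. In case (b), the classes of $\alpha_i$, $0$ and $-\alpha_i$ in the torsion-free group $Q/\Z\gamma$ are distinct. So $\fq_J$ contains $e_i$ or $f_i$, and minimality with respect to $s_i$ again gives $e_i\in\fq_J$. In both cases $\fq$ meets $e_i+\fn_J$, as required.
\end{proof}

We will use the following remark several times. Let $Y$ be a subspace of $\fg_1$ or $\fg_{-1}$ that is stable under a subspace $\fh'$ of $\fh$. Let $y\in Y$ be nonzero with minimal support in the basis of the $e_i$ or the $f_i$. Then $y$ is an eigenvector of $\fh'$, so
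\begin{equation}\label{eq-support}
(t_i-t_j,\fh')=0\quad\text{for all $i,j$ in the support of }y .
\end{equation}

\begin{proposition}\label{pr-coiso}
If there is no null pair, then every coisotropic subalgebra is conjugate to a subalgebra $\fq$ with $\fn\subseteq\fq$ and $\fq+\fh=\fp_J$ for some $J$.
\end{proposition}

\begin{proof}
Choose the conjugate $\fq$ with $\delta(\fq)$ minimal. The space $E(\fq)$ is stable under $\fq_\emptyset\subseteq\fh$. Suppose that $i\ne j$ lie in the support of a vector of $E(\fq)$ of minimal support. By \eqref{eq-support} and Lemma~\ref{lm-reduction}, the element $t_i-t_j$ is orthogonal to $\fq_\emptyset$ and lies in it. Then $\{i,j\}$ is a null pair, which is excluded. A subspace is spanned by its vectors of minimal support, so $E(\fq)$ is spanned by some of the $e_i$. Lemma~\ref{lm-gate} and \eqref{eq-generate} now give $\fn\subseteq\fq$.

Let $J=\{j\mid f_j\in\fq\}$. Then $\fp_J\subseteq\fq+\fh$, and it remains to show $\fq\subseteq\fp_J$. If not, the image of $\fq$ in $\fg/\fp_J$ contains a nonzero vector annihilated by $\fn$. By Lemma~\ref{lm-levels}(ii), $\fq$ then contains an element $y+t$ with $t\in\fh$ and $y=\sum_{l\notin J}c_lf_l\ne0$. Take $y$ of minimal support. Bracketing with $e_i$ shows that $t_i\in\fq$ for each $i$ in the support. By \eqref{eq-support} with $\fh'=\fq\cap\fh$, two distinct nodes of the support would form a null pair. So $y$ is a multiple of a single $f_i$, and $[t_i,y+t]=-2d_iy$ lies in $\fq$. This contradicts $i\notin J$.
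\end{proof}

Null pairs do no harm if $\fq^\perp$ is known to be nilpotent. Suppose that $A$ is of finite type and invertible over $k$, that $\fh$ is spanned by the $t_i$, and that $\fq^\perp\subseteq\fq$ consists of ad-nilpotent elements. Then $\fm_\emptyset=0$ and $\fq_\emptyset=\fh$, so \eqref{eq-support} excludes supports of size at least two in both steps above. Hence $\fq$ is conjugate to some $\fp_J$. This applies, for example, to $\mathsf E_8$ in the bad characteristics $3$ and $5$.

\section{Inner ideals come from shadows}\label{S-inner}

The aim of this section is the implication from (i) to (ii) in Theorem~\ref{Main}. We first show that a nonzero inner ideal contains a point. We then enlarge this point step by step, applying the same result to Levi subalgebras.

Let $M$ be a standard module. For a subspace $I$ of $M$, we write $\Stab(I)$ and $\Ann(I)$ for its stabilizer and annihilator in $\fg$. Let $\xi$ be a real linear form on $Q$, extended affinely to the coset that grades $M$. For nonzero $v\in M$, let $\ini_\xi(v)$ be the sum of the components of $v$ on which $\xi$ is least. Let $\ini_\xi(I)$ be the span of the vectors $\ini_\xi(v)$ for nonzero $v\in I$.

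\begin{lemma}\label{lm-basic}
Let $I$ be an inner ideal of $M$.
\begin{enumerate}[\rm(i)]
\item If $I$ is finite-dimensional, then $\Stab(I)$ is coisotropic.
\item The space $\ini_\xi(I)$ is an inner ideal.
\item If $I\ne0$, then $I$ contains a one-dimensional inner ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $I^\perp\subseteq M^\vee$ be the space of forms vanishing on $I$, and let $\fm$ be the span of $R(I,I^\perp)$. By the definition of $R$ we have $\fm^\perp=\Stab(I)$, and $\fm\subseteq\Stab(I)$ because $I$ is an inner ideal. For large $n$ the space $\fg_n$ annihilates $I$ and so is orthogonal to $\fm$. Thus the height is bounded below on $\fm$.

(ii) Let $v,v'\in I$ be nonzero and let $\varphi$ be homogeneous. Then $R(\ini_\xi v,\varphi)\ini_\xi v'$ is either zero or equal to $\ini_\xi(R(v,\varphi)v')$.

(iii) First suppose that $I$ lies in a single weight space. Then $\fq=\Stab(I)$ is graded by $Q$. After applying an element of $W$, we may use Lemma~\ref{lm-gate}(b) with $\gamma=0$. Since $E(\fq)$ is graded, it equals $\fg_1$, and so $\fn\subseteq\fq$. Thus $\fn$ annihilates $I$. The highest weights of $M$ are distinct, so $\dim I=1$.

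In general, choose $\xi$ so that the numbers $\xi(\alpha_i)$ are positive and linearly independent over $\Q$. Then $\xi$ separates the weights of $M$, and only finitely many weights have $\xi$ above a given bound. For nonzero $v$, let $o(v)$ be the value of $\xi$ on $\ini_\xi(v)$. Let $c$ be the maximum of $o$ on $I\setminus\{0\}$. Then
\[I_0=\{v\in I\setminus\{0\}\mid o(v)=c\}\cup\{0\}\]
is a subspace, which $\ini_\xi$ embeds in a single weight space.

We claim that $I_0$ is an inner ideal. Let $v,v'\in I_0$. By \eqref{eq-Casimir} we can write $\Omega(v\otimes v')=\sum c_{rs}b_r\otimes b_s$, with finitely many $b_r\in I$ chosen so that the $\ini_\xi(b_r)$ are linearly independent. The least total $\xi$-degree occurring on the right is the minimum of $o(b_r)+o(b_s)$ over the nonzero $c_{rs}$. On the left all degrees are at least $2c$. Since $o\le c$ on $I$, only vectors of $I_0$ occur, and the claim follows. By (ii) and the first case, $\dim I_0=\dim\ini_\xi(I_0)=1$.
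\end{proof}

In the next two lemmas $M$ has a single summand, with highest weight $\nu$ and highest weight vector $v_\nu$.

\begin{lemma}\label{lm-depth}
Let $\fn'$ be an ideal of codimension one in $\fn$ with $e_i\notin\fn'$. Suppose $v\in M$ is nonzero, homogeneous of depth $m$, and annihilated by $\fn'$. Then $v$ has a nonzero component of weight $\nu-m\alpha_i$. This component is a multiple of $f_i^mv_\nu$, and $m\le\nu_i$.
\end{lemma}

\begin{proof}
The space $\cU(\fn)v=k[e_i]v$ contains a nonzero vector annihilated by $\fn$, hence contains $v_\nu$. So $e_i^mv$ is a nonzero multiple of $v_\nu$. The assertions now follow from (P2).
\end{proof}

The following lemma is the place where null pairs are analysed.

\begin{lemma}\label{lm-edge}
Assume {\rm(H)}. Let $\gamma\in Q$ be primitive and such that $\Z\gamma$ contains no root. Suppose that $v$ spans an inner ideal of $M$, that the weights of $v$ lie in one coset of $\Z\gamma$, and that $v$ is not a weight vector. Then some null pair $\{i,j\}$ has $\nu_i=\nu_j\ne0$.
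\end{lemma}

\begin{proof}
The coisotropic subalgebra $\fq=\Stab(kv)$ is graded by $Q/\Z\gamma$. Replace $v$ and $\gamma$ by $W$-conjugates so that $\delta(\fq)$ is minimal. If $E(\fq)=\fg_1$, then $\fn$ annihilates $v$ by \eqref{eq-generate}, and $v$ is a weight vector. So $E(\fq)\ne\fg_1$.

As $E(\fq)$ is graded by $Q/\Z\gamma$, Lemma~\ref{lm-gate}(b) shows that two simple roots are congruent modulo $\Z\gamma$. We may therefore assume $\gamma=\alpha_i-\alpha_j$, and no other two simple roots are congruent. Put $J=\{i,j\}$. Both the height and the $J$-level are constant on cosets of $\Z\gamma$, so $\fq$ is graded by both. The homogeneous components of $\fg$ for the grading by $Q/\Z\gamma$ are finite-dimensional, and $\fq^\perp\subseteq\fq$. By Lemma~\ref{lm-gate}(b),
\[\fq\cap\fg_1=ku\oplus\sum_{l\notin J}ke_l,\qquad u=e_i+ce_j,\quad c\ne0 .\]
Taking the orthogonal complement in $\fg_{-1}$, we find an element $y=af_i+bf_j$ of $\fq$ with $ab\ne0$. The space $\fq\cap\fh$ stabilizes $ku$, so it is orthogonal to $t_\gamma$. Hence $t_\gamma\in\fq^\perp\subseteq\fq$, and $(t_\gamma,t_\gamma)=0$. Thus $J$ is a null pair.

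Write $\fl_n=\fl_J\cap\fg_n$ and $\fl^\pm=\sum_{n>0}\fl_{\pm n}$, and put
\[\fl'=ku+\sum_{n\ge2}\fl_n .\]
We show that $\fl'\subseteq\fq$. This is clear if $a_{ij}=0$. Otherwise, by (H), $J$ has type $\mathsf A_2$, $\mathsf B_2$ or $\mathsf G_2$, and there is at most one root of each height $n\ge2$. Both coefficients of $u$ are nonzero, so $[u,\fl_n]=\fl_{n+1}$ for $n\ge2$. Thus $u$ and $\fl_2$ generate $\fl'$. In the same way $y$ and $\fl_{-2}$ generate a subalgebra of codimension one in $\fl^-$.

If the line $\fl_2$ were not in $\fq$, we would have $\fl_{-2}\subseteq\fq^\perp\subseteq\fq$. Then $\fq$ would meet $\fl^-$ in codimension at most $1$ and $\fl^+$ in codimension at least $2$. The longest element of $\langle s_i,s_j\rangle$ interchanges $\fl^+$ and $\fl^-$ and preserves $\fn_J$, so it would decrease $\delta(\fq)$. Hence $\fl_2\subseteq\fq$, and $\fl'\subseteq\fq$.

Next let $l\notin J$. By (H), $e_l$ commutes with $e_i$ or with $e_j$, say with $e_j$. Since $\cU(\fl^+)=\cU(\fl')k[e_j]$, we get
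\[\cU(\fl^+)e_l=\cU(\fl')e_l\subseteq\fq .\]
Lemma~\ref{lm-levels}(i) now yields $\fn_J\subseteq\fq$. So $\fq$ contains $\fn'=\fl'+\fn_J$, an ideal of codimension one in $\fn$ containing neither $e_i$ nor $e_j$.

The vector $v$ is homogeneous of some depth $m$, and $m\ge1$ because $v$ is not a weight vector. The elements of $\fq$ of nonzero height annihilate $v$, so $\fn'v=0$ and $yv=0$. By Lemma~\ref{lm-depth}, $v$ has a component that is a nonzero multiple of $f_i^mv_\nu$. The component of $yv$ of weight $\nu-(m+1)\alpha_i$ is then a nonzero scalar times $f_i^{m+1}v_\nu$, and it vanishes. So $m=\nu_i$ by (P2). By symmetry $m=\nu_j$.
\end{proof}

\begin{proposition}\label{pr-point}
Assume {\rm(H)}. Let $M$ be a standard module such that $\nu_i=\nu_j\ne0$ does not occur for any null pair $\{i,j\}$ and any highest weight $\nu$ of $M$. Then every nonzero inner ideal of $M$ has a $G$-conjugate containing a nonzero vector annihilated by $\fn$.
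\end{proposition}

\begin{proof}
By Lemma~\ref{lm-basic}(iii) we may assume that the inner ideal is a line $kv$. Replace it by a conjugate for which $\delta(\fq)$ is minimal, where $\fq=\Stab(kv)$. The elements of $\fq\cap\fn$ act locally nilpotently, and so annihilate $v$.

Let $v'$ be a nonzero component of $v$ in one of the summands $M'$ of $M$. For $\varphi\in (M')^\vee$ we have $R(v',\varphi)=R(v,\varphi)$, so $v'$ spans an inner ideal of $M'$. By Lemma~\ref{lm-basic}(ii), so does the part $\bar v$ of $v'$ of greatest depth. Moreover, $E(\fq)\bar v=0$, because $\fq\cap\fn$ annihilates $v'$.

Suppose that $\bar v$ is not a weight vector. The convex hull of its weights is then a polytope of positive dimension, and so has an edge. The part of $\bar v$ supported on this edge equals $\ini_\xi(\bar v)$ for a suitable $\xi$. Hence it spans an inner ideal, and it is not a weight vector. A primitive vector $\gamma$ in the direction of the edge has height $0$, so $\Z\gamma$ contains no root. This contradicts Lemma~\ref{lm-edge}.

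So $\bar v$ is a weight vector. By Lemma~\ref{lm-gate}(a), the equation $E(\fq)\bar v=0$ now implies $e_i\bar v=0$ for every $i$. Thus $\bar v$ has depth $0$, and $v'=\bar v$ is annihilated by $\fn$. This holds for each component of $v$, and hence for $v$.
\end{proof}

\begin{theorem}\label{th-inner}
Assume {\rm(H)}, and suppose that no null pair $\{i,j\}$ has $\lambda_i=\lambda_j\ne0$. Then every nonzero inner ideal $I$ of $V$ is $G$-conjugate to $V_K$ for some $K\subseteq S$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr-point}, some conjugate of $I$ contains $V_\emptyset=kv_\lambda$. Among the finitely many subspaces $V_K$ contained in a conjugate of $I$, choose a maximal one. Take $K$ maximal among the subsets of $S$ that define this subspace. We may assume $V_K\subseteq I$. Suppose that $V_K\ne I$, and put $\fq=\Stab(I)$. Levels will refer to $K$.

\medskip\noindent\emph{Step 1: elements of $\fq$ coming from $V_K$.}
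Let $J=\{j\in K\mid f_jV_K\ne0\}$. Then $V_J=V_K$ by Lemma~\ref{lm-levels}(iii). For $l\notin K$ we have $f_lV_K\ne0$, since otherwise $V_{K\cup\{l\}}=V_K$. The space $\Ann(V_K)$ is graded and $\fn$-stable, so Lemma~\ref{lm-levels}(ii) shows that it lies in $\fp_K$.

The span of $R(V_K,V^\vee)$ is graded, with orthogonal complement $\Ann(V_K)$. It therefore equals $\Ann(V_K)^\perp$, and it lies in $\fq$ because $I$ is an inner ideal. It follows that $\fn_K\subseteq\fq$. For $j\in J$, neither $f_j$ nor, by conjugation with $s_j$, $e_j$ annihilates $V_K$. So $\fq$ contains $e_j$, $f_j$ and $t_j$. It also contains $t_\lambda=R(v_\lambda,\varphi)$, where $\varphi$ is the form of weight $\lambda$ dual to $v_\lambda$.

\medskip\noindent\emph{Step 2: $\fq$ meets level $-1$.}
Let $M$ and $M^+$ be the parts of $\fg$ of levels $-1$ and $1$. Grade $V$ by the level of $\lambda-\mu$, so that $V_K$ is the part of degree $0$. Choose $v\in I\setminus V_K$ whose top degree $n\ge1$ is least. We may assume that its component of degree $0$ is zero.

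Since $M^+\subseteq\fq$, minimality gives $M^+v\subseteq V_K$. If $n\ge2$, the top component of $v$ is thus annihilated by $M^+$, and hence by $\fn_K$. This contradicts Lemma~\ref{lm-levels}(iii). So $v$ is homogeneous of degree $1$, and by the same lemma $M^+v\ne0$. For a suitable form $\varphi$ supported on $V_K$, the element $R(v,\varphi)$ is therefore a nonzero member of $\fq\cap M$.

\medskip\noindent\emph{Step 3: an inner ideal for $\fl_K$.}
By Lemma~\ref{lm-levels}(iv), $M$ is a standard $\fl_K$-module. The invariant form identifies $M^\vee$ with $M^+$, and the corresponding map $R$ is the bracket $M\times M^+\to\fl_K$. As $M^+\subseteq\fq$, the space $\fq\cap M$ is a nonzero inner ideal of this module.

Hypothesis (H) passes to $K$. It also guarantees that, for a null pair $\{i,j\}\subseteq K$ and $l\notin K$, one of the labels $-a_{il}$, $-a_{jl}$ is zero. So Proposition~\ref{pr-point} applies to $\fl_K$ and $M$. After replacing $I$ by a $G_K$-conjugate, we may assume that $\fq$ contains a nonzero element
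\[y=\sum_{l\notin K}c_lf_l .\]
The new $I$ still contains $V_K$, so Step 1 remains valid.

\medskip\noindent\emph{Step 4: a single simple root.}
Take such a $y$ of minimal support, and suppose that $i\ne j$ lie in the support. Since $e_i,e_j\in\fq$, both $t_i$ and $t_j$ lie in $\fq$. By \eqref{eq-support} and Step 1, $t_i-t_j$ is orthogonal to $t_i$, $t_j$, $t_\lambda$, and $t_l$ for all $l\in J$.

The first two relations say that $2d_i=(t_i,t_j)=2d_j$ in $k$, so $\{i,j\}$ is a null pair. The third then gives $\lambda_i=\lambda_j$, so both labels are zero by assumption. The remaining relations give $a_{li}=a_{lj}$ in $k$ for $l\in J$. One of these two integers is zero by (H), and hence both are, by our assumption on $p$. Thus $f_i$ annihilates $v_\lambda$ and commutes with all $f_l$ for $l\in J$. It then annihilates $V_J=V_K$, contrary to Step 1.

Consequently $f_i\in\fq$ for some $i\notin K$. As $\fq$ also contains $f_j$ for all $j\in J$, the inner ideal $I$ contains $V_{J\cup\{i\}}$. This space strictly contains $V_K$, because $f_iV_K\ne0$. That contradicts the choice of $V_K$, so $I=V_K$.
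\end{proof}

\section{Conclusion}\label{S-conclusion}

It remains to show that null pairs really produce further inner ideals. We use the strong linkage principle \cite[II.6.13]{Jantzen} in the following form. Consider the Weyl module of highest weight $\nu$ of a simply connected semisimple group in characteristic $p$. Each composition factor other than the simple quotient has highest weight at most $\nu-n\alpha$, for some positive root $\alpha$ and some integer $n>0$ with $n\equiv\langle\nu+\rho,\alpha^\vee\rangle\pmod p$.

\begin{proposition}\label{pr-exotic}
Let $J=\{i,j\}$ be a null pair with $\lambda_i=\lambda_j=m\ne0$. If $m=1$ or $a_{ij}a_{ji}\le3$, then $V$ has a one-dimensional inner ideal that is not a point.
\end{proposition}

\begin{proof}
Put $y=d_if_i+d_jf_j$, $t=t_i-t_j$ and $\fn'=\fn\cap y^\perp$. Then $\fn'$ is the ideal of codimension one in $\fn$ spanned by $e_i-e_j$, the $e_l$ with $l\notin J$, and the $\fg_n$ with $n\ge2$. Since $J$ is null,
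\begin{equation}\label{eq-null}
(t_a,t_b)=d_a+d_b\quad\text{in $k$ for all }a,b\in J .
\end{equation}

We first find a nonzero $v\in V_J$ of depth $m$ that is annihilated by $\fn'$. If $m=1$, take $v=f_iv_\lambda+f_jv_\lambda$. Otherwise $J$ has finite type, and $V_J$ is the simple quotient of the Weyl module with labels $(m,m)$ for the corresponding group of rank two.

For a positive root $\alpha=a\alpha_i+b\alpha_j$, equation \eqref{eq-null} gives $(\alpha,\alpha)\equiv2\hgt(\alpha)(ad_i+bd_j)$ modulo $p$. As $(\lambda+\rho,\alpha)=(m+1)(ad_i+bd_j)$, we obtain
\[\hgt(\alpha)\,\langle\lambda+\rho,\alpha^\vee\rangle\equiv m+1\pmod p .\]
Since $m+1\le p$, strong linkage shows that $V_J$ agrees with the Weyl module in depths at most $m$. In these depths the Weyl module has the dimensions of $\cU(\fn^-\cap\fl_J)$, so the surjection $\cU(\fn^-\cap\fl_J)\to V_J$ is bijective there.

The homomorphism $\cU(\fn^-\cap\fl_J)\to k[X]$ with $f_i,f_j\mapsto X$ therefore yields a linear form on the part of $V_J$ of depth $m$, with value $1$ on each vector $f_{a_1}\cdots f_{a_m}v_\lambda$. Let $v$ represent it under the contravariant form. The homomorphism kills $f_i-f_j$ and all commutators, so $\fn'v=0$.

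By \eqref{eq-null} we have $(t_i,t)=(t_j,t)=d_i-d_j$, while $(t_\lambda,t)=m(d_i-d_j)$. Hence $tv=0$. Also $[\fn',y]\subseteq kt+\fn'$, because $[e_i-e_j,y]=t$ and $([x,y],y)=0$ for all $x$. So $yv$ is annihilated by $\fn'$. It has depth $m+1>\lambda_i$, and Lemma~\ref{lm-depth} gives $yv=0$.

Thus $\fm=ky+kt+\fn'$ annihilates $v$, and
\[R(v,V^\vee)\subseteq\fm^\perp=ky+(\fh\cap t^\perp)+\fn' .\]
The weights of $v$ differ by multiples of $\alpha_i-\alpha_j$, so $\fh\cap t^\perp$ acts on $v$ by scalars. Therefore $kv$ is an inner ideal.

By Lemma~\ref{lm-depth}, $v$ has nonzero components of weights $\lambda-m\alpha_i$ and $\lambda-m\alpha_j$, and both have the greatest depth occurring in $v$. The deepest part of a vector spanning a point is a weight vector, by the Bruhat decomposition. So $kv$ is not a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Under (H), statement (i) implies (ii) by Theorem~\ref{th-inner} and Proposition~\ref{pr-shadows}(i). A one-dimensional subspace of the form $gV_J$ is a point, so (ii) implies (i) by Proposition~\ref{pr-exotic}. The assertions on shadows are contained in Proposition~\ref{pr-shadows}.

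If there is no null pair, then (H) and (i) hold for all $\lambda$. If $\{i,j\}$ is a null pair, then Proposition~\ref{pr-exotic} shows that (ii) fails whenever $\lambda_i=\lambda_j=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Coiso}]
One implication is Proposition~\ref{pr-coiso}. For the other, let $\{i,j\}$ be a null pair, take $\lambda_i=\lambda_j=1$, and let $kv$ be as in Proposition~\ref{pr-exotic}. Its stabilizer is coisotropic by Lemma~\ref{lm-basic}(i). No conjugate of this stabilizer contains $\fn$, for otherwise $kv$ would be a point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Affine}]
Let $i\ne j$ with $d_i\le d_j$. The table lists the values of $N=(d_i+d_j+d_i|a_{ij}|)/d_i$ that occur in diagrams of finite or affine type.
\[\begin{array}{|l|cccc|ccccc|}
\hline
a_{ij}a_{ji}&0&0&0&0&1&2&3&4&4\\
d_j/d_i&1&2&3&4&1&2&3&1&4\\
\hline
N&2&3&4&5&3&5&7&4&9\\
\hline
\end{array}\]
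So there is no null pair if $p=0$ or $p\ge11$. For $p=7$ the null pairs are the triple bonds. For $p=5$ they are the bonds with $a_{ij}a_{ji}=2$ and the pair of end nodes of $\mathsf A_{2n}^{(2)}$ $(n\ge2)$. For $p=3$ and $A$ symmetric they are the single bonds.

Among these diagrams only $\mathsf A_2^{(1)}$ contains a triangle, and the end nodes of $\mathsf A_{2n}^{(2)}$ have a common neighbour only for $n=2$. Hence (H) holds in the listed cases. Condition (i) of Theorem~\ref{Main} is automatic when $\lambda$ has only one nonzero label.

Finally, let $p=3$, let $A$ be of type $\mathsf B_3$ with $(d_1,d_2,d_3)=(2,2,1)$, and let $\lambda$ be the spin weight. Take $\fh_\cO$ to be spanned by the $t_i$. The forms on $\fg_\cO$ and $V_\cO$ are unimodular. The lattice $V_\cO$ has rank $8$ and carries a unimodular invariant quadratic form, for which every point is singular.

The symmetric tensors in $V_\cO\otimes V_\cO$ are the direct sum of the invariant line and the kernel of contraction with this form. Over $\Q$ the two summands are irreducible, of highest weights $0$ and $2\lambda$. So $\Omega$ acts on them by
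\[-(\lambda,\lambda+2\rho)=-\tfrac{21}2\qquad\text{and}\qquad(\lambda,\lambda)=\tfrac32 .\]
These numbers are congruent modulo $3$. By \eqref{eq-Casimir}, every line of $V$ is therefore an inner ideal, including the non-singular lines, which are not points.

For $\mathsf B_n$ and $\mathsf B_n^{(1)}$, take a subdiagram $J$ of type $\mathsf B_3$ containing the short node. Then $V_J$ is the spin module. Since $R(V_J,V^\vee)\subseteq\fp_J$ and $\fn_J$ annihilates $V_J$, an inner ideal of the $\fl_J$-module $V_J$ is an inner ideal of $V$. By Proposition~\ref{pr-shadows}(i), the non-singular lines of $V_J$ are not points of $V$. So (ii) fails in these types as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} R.~Abedin and I.~Burban, \emph{Algebraic geometry of Lie bialgebras defined by solutions of the classical Yang--Baxter equation}, arXiv:2012.05678.

\bibitem{Bourbaki} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

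\bibitem{CG} M.~Carr and S.~Garibaldi, \emph{Geometries, the principle of duality, and algebraic groups}, Expo. Math. \textbf{24} (2006), 195--234.

\bibitem{Cohen} A.~M.~Cohen, \emph{Inner ideals in Lie algebras and spherical buildings}, arXiv:2010.15897.

\bibitem{Faulkner} J.~R.~Faulkner, \emph{On the geometry of inner ideals}, J. Algebra \textbf{26} (1973), 1--9.

\bibitem{Jantzen} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{Jeannin} M.~Jeannin, \emph{Analogues of Morozov's theorem in characteristic $p>0$}, arXiv:2103.15806.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem{Lichtenstein} W.~Lichtenstein, \emph{A system of quadrics describing the orbit of the highest weight vector}, Proc. Amer. Math. Soc. \textbf{84} (1982), 605--608.

\bibitem{Marquis} T.~Marquis, \emph{An introduction to Kac--Moody groups over fields}, European Math. Soc., 2018.

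\bibitem{PK} D.~H.~Peterson and V.~G.~Kac, \emph{Infinite flag varieties and conjugacy theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{80} (1983), 1778--1782.

\bibitem{PS} A.~Premet and D.~I.~Stewart, \emph{Classification of the maximal subalgebras of exceptional Lie algebras over fields of good characteristic}, J. Amer. Math. Soc. \textbf{32} (2019), 965--1008.

\bibitem{Tits} J.~Tits, \emph{Uniqueness and presentation of Kac--Moody groups over fields}, J. Algebra \textbf{105} (1987), 542--573.

\end{thebibliography}

\end{document}
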